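\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vc}{\operatorname{vec}}
\newcommand{\nf}[1]{\left\|#1\right\|_{\mathrm F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bP}{\mathbf{P}}
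\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\hG}{\hat{\mathbf{G}}}
\newcommand{\Del}{\boldsymbol{\Delta}}
\newcommand{\Lam}{\boldsymbol{\Lambda}}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bXi}{\boldsymbol{\Xi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\ep}{\epsilon^{\mathrm p}}
\newcommand{\et}{\epsilon^{\mathrm t}}
\newcommand{\Jl}{J^{\mathrm{lin}}}
\allowdisplaybreaks

\begin{document}

\title{Pilot Reuse over Spatially Correlated Rayleigh Fading Channels: Contamination Never Enlarges the Rate Region but Can Help Linear Receivers}
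\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the massive multiple-input multiple-output (MIMO) uplink, the sum mean square error (MSE) of channel estimation is known to be smallest when users sharing a pilot have orthogonal covariance matrices. We determine when this condition is also optimal for data transmission. For arbitrary covariance matrices, pilot sequences, antenna numbers and signal-to-noise ratios (SNRs), we prove that the training-based ergodic rate region is contained in the region obtained without pilot interference. Equality holds if and only if users with correlated pilots have orthogonal covariance matrices. The known estimation result is the low SNR limit of this theorem. For linear receivers, optimality of the condition was known for a Jensen lower bound on the detection MSE. We prove it for the exact MSE when the ratio of pilot energy to data SNR is at least $125(K+\sqrt r)$, where $K$ is the number of users and $r$ is the largest covariance rank. We disprove it when $K$ is large and the ratio is below a constant multiple of $K$. There, deliberate contamination can lower the detection MSE and raise the sum rate of the optimal linear receiver.
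\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{ base station} (BS) with many antennas learns the channels of its user terminals (UTs) from uplink (UL) pilots \cite{Marzetta}. Giving every UT its own pilot is expensive when the coherence block is short. Pilot reuse (PR) lowers this cost, but the UTs that share a pilot then contaminate each other's channel estimates.

You, Gao, Xia, Ma, and Peng \cite{You} showed that spatial correlation can make PR free of loss. By \cite[Theorem 1]{You}, the sum MSE of channel estimation (MSE-CE) takes its least possible value when UTs on the same pilot have orthogonal covariance matrices. They also posed the problem of minimizing the average MSE of signal detection (MSE-SD) over PR patterns. They replaced that objective by a Jensen lower bound, and showed that the same condition minimizes the bound \cite[Theorem 4]{You}.

These results leave open whether the condition is optimal for the data transmission itself. A contaminated pilot observation is not a degraded version of an uncontaminated one, because it measures some combinations of the channels more accurately. Contamination also changes the joint distribution of the estimates, and the estimation error of each UT does not describe this change.

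In this paper we prove the following results, all for finite numbers of antennas and UTs.
\begin{itemize}
\item Pilot interference never enlarges the training-based ergodic rate region. It strictly reduces the sum rate unless UTs with correlated pilots have orthogonal covariance matrices (Theorem \ref{th:rate}). This extends \cite[Theorem 1]{You} from vanishing data SNR to every SNR and from PR patterns to all pilot sequences, and it supplies the converse.
\item The same condition is necessary and sufficient for attaining the interference-free value of the exact MSE-SD, and no pilots do better, provided that the pilot energy exceeds an explicit threshold (Theorem \ref{th:mse}).
\item Without a threshold this is false, even in the angular domain model of \cite{You} with three pilots (Theorem \ref{th:counter}). The threshold has the right order whenever the antenna number lies between $3K$ and $K^2$.
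\end{itemize}

\emph{Related Works and Our Contributions:} Separation of UTs by their covariance matrices goes back to \cite{Yin,Adhikary}. Short non-orthogonal pilots were studied under estimation criteria in \cite{Tomasi,Decurninge}. Bj\"ornson, Hoydis, and Sanguinetti \cite{BHS} proved that orthogonal covariance matrices are not needed for the rates to grow without bound with the antenna number. That result does not compare contaminated and uncontaminated systems of a given size.

The rates used here are the training-based achievable rates of \cite{Medard,HH}. Pilots have been optimized for them with independent and identically distributed fading \cite{HH}, with transmit-side correlation \cite{Soysal,Pastore}, and with unequal large scale fading \cite{Yuan}. In those models the receive antennas are uncorrelated. We allow a different receive covariance matrix for each UT.

The closest recent work is by Wennemo, Sung, and Bj\"ornson \cite{Wennemo}. They showed numerically that contamination can raise the use-and-then-forget sum rate of maximum-ratio combining, by steering the combiner away from interferers. They left minimum MSE (MMSE) combining for future work. Theorem \ref{th:counter} proves that a gain is possible with MMSE combining, by a different mechanism, and Theorem \ref{th:rate} excludes any gain with successive decoding.

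Our proofs use Gaussian interpolation \cite{Price,Slepian}. Symmetry of the channel law is also a classical tool, usually combined with concavity as in \cite{Telatar}. We do not assume concavity. We use the symmetry to turn a first derivative into a second derivative, which we then bound for each channel realization.

\emph{Notations:} We write $\jmath=\sqrt{-1}$ and $[\bA,\bB]=\bA\bB-\bB\bA$. The operator $\vc$ stacks columns, $\otimes$ is the Kronecker product, and $\|\cdot\|$ and $\nf{\cdot}$ are the spectral and Frobenius norms. An $MK\times MK$ matrix $\bX$ is viewed as a $K\times K$ array of $M\times M$ blocks $\bX_{ij}$. Its block diagonal part is $\bX_\dd$, and $\bX_\oo=\bX-\bX_\dd$. The projection onto the $k$th block is $\bPi_k$. Scalar entries are denoted by $[\cdot]_{ij}$. Logarithms are natural.

\emph{Outline:} Section \ref{sec:model} gives the model and Section \ref{sec:train} treats channel estimation. Section \ref{sec:rate} treats the rate region and Section \ref{sec:lin} treats linear receivers. Section \ref{sec:conc} concludes. The theorems are proved in the appendices.

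\section{System Model}\label{sec:model}

A BS with $M$ antennas serves the single-antenna UTs $k\in\cK=\{1,\ldots,K\}$, where $K\ge2$. The channels $\bg_k\sim\mathcal{CN}(\bzero,\bR_k)$ are independent. The matrices $\bR_k\succeq\bzero$ are arbitrary and known to the BS. Let $\bG=[\bg_1,\ldots,\bg_K]$, and let $\bR$ be block diagonal with blocks $\bR_k$.

UT $k$ sends a pilot $\bx_k\in\mathbb C^\tau$, and the BS observes $\sum_k\bx_k\otimes\bg_k$ in white Gaussian noise of unit variance. Define
\begin{equation}
[\bQ]_{ij}=\bx_i^H\bx_j,\qquad q_k=[\bQ]_{kk}>0,\qquad \bF=\bQ\otimes\bI_M .
\end{equation}
In a PR pattern, $[\bQ]_{ij}$ equals $q=\tau\rho^{\mathrm p}$ if UTs $i$ and $j$ have the same pilot and is zero otherwise. Here $\rho^{\mathrm p}$ is the training SNR. The MMSE estimate $\hG$ of $\bG$ has error covariance
\begin{equation}\label{eq:E}
\bE=\bR^{1/2}\big(\bI+\bR^{1/2}\bF\bR^{1/2}\big)^{-1}\bR^{1/2},
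\end{equation}
and $\vc\hG\sim\mathcal{CN}(\bzero,\bR-\bE)$.

The data symbols have unit power and the noise variance is $1/\rho$. Unequal data powers can be absorbed into $\bR_k$ and $\bx_k$. Put
\begin{equation}\label{eq:Z}
\bZ=\frac1\rho\bI+\sum_{k}\bE_{kk},\qquad \bH=\hG^H\bZ^{-1}\hG .
\end{equation}
For $\cS\subseteq\cK$, let $\bH_\cS$ be the principal submatrix of $\bH$ indexed by $\cS$. We consider the four criteria
\begin{align}
\ep(\bQ)&=\tr\bE, &
J_\cS(\bQ)&=\Ex\log\det(\bI+\bH_\cS),\\
\et(\bQ)&=\Ex\tr(\bI+\bH)^{-1}, &
\Jl(\bQ)&=-\sum_k\Ex\log\big[(\bI+\bH)^{-1}\big]_{kk}.
\end{align}
The first is the MSE-CE. The numbers $J_\cS$ define the training-based rate region
\[
\mathcal C(\bQ)=\Big\{(c_k)\in\mathbb R_+^K:\ \sum_{k\in\cS}c_k\le J_\cS(\bQ)\ \text{for all }\cS\subseteq\cK\Big\}.
\]
It is the region achieved when the estimation error is treated as Gaussian noise \cite{Medard,HH}, and successive decoding attains the sum rate $J_\cK$. The quantity $\et$ is the exact average MSE-SD of the robust UL receiver in \cite[Theorem 2]{You}. By \cite[Theorem 3]{You}, it is also that of the robust downlink precoder at the same SNR. Finally, $\Jl$ is the UL sum rate of that linear receiver. The factor accounting for the pilot overhead is omitted throughout.

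The \emph{interference-free benchmark} is $\bQ^\circ=\operatorname{diag}(q_1,\ldots,q_K)$. It describes orthogonal training with the same pilot energies, and we use it for comparison even when $\tau<K$. Its matrices \eqref{eq:E} and \eqref{eq:Z} are denoted by $\bE^\circ$ and $\bZ^\circ$. Thus $\bE^\circ$ is block diagonal with blocks $\bR_k(\bI+q_k\bR_k)^{-1}$.

\section{UL Channel Training}\label{sec:train}

The condition studied in this paper is
\begin{equation}\label{eq:O}
(\bx_i^H\bx_j)\,\bR_i\bR_j=\bzero\qquad\text{for all }i\ne j .
\end{equation}
For PR patterns it is the orthogonality condition of \cite[Theorem 1]{You}. We first record an elementary matrix form of that theorem, together with its converse.

\begin{lemma}\label{lm:est}
Let $\bD=(\bE^\circ)^{1/2}$ and $\bP=\bI+\bD\bF_\oo\bD$. Then $\bP\succ\bzero$, $\bE=\bD\bP^{-1}\bD$, and $\bE_{kk}\succeq\bE^\circ_{kk}$ for all $k$. Moreover,
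\begin{equation}\label{eq:excess}
\ep(\bQ)-\ep(\bQ^\circ)=\nf{\bP^{-1/2}(\bP-\bI)\bD}^2 .
\end{equation}
This difference vanishes if and only if \eqref{eq:O} holds, and then $\bE=\bE^\circ$.
\end{lemma}
\begin{IEEEproof}
Let $\bC=(\bI+\bF_\dd\bR)^{-1/2}$. Then $\bD=\bC\bR^{1/2}=\bR^{1/2}\bC$ and $\bP=\bC(\bI+\bR^{1/2}\bF\bR^{1/2})\bC$, which gives the first two claims. Take diagonal blocks in
\[
\bP^{-1}=2\bI-\bP+(\bP-\bI)\bP^{-1}(\bP-\bI)
\]
and use $\bP_\dd=\bI$. This gives the third claim and \eqref{eq:excess}. The off-diagonal blocks of $(\bP-\bI)\bD$ are $[\bQ]_{ij}\bD_{ii}\bD_{jj}^2$, and $\bD_{kk}$ has the same range as $\bR_k$. So they all vanish exactly under \eqref{eq:O}, in which case $\bP=\bI$.
\end{IEEEproof}

In particular, under \eqref{eq:O} all four criteria equal their benchmark values. The question is whether other pilots can do better.

\section{The UL Rate Region}\label{sec:rate}

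If $\bQ\ne\bQ^\circ$, then $\bQ-\bQ^\circ$ has zero trace and is indefinite, so neither set of pilots dominates the other in Fisher information. The rate regions are nevertheless ordered.

\begin{theorem}\label{th:rate}
For all covariance matrices, all pilots and all $\rho>0$,
\begin{equation}\label{eq:region}
J_\cS(\bQ)\le J_\cS(\bQ^\circ)\qquad\text{for every }\cS\subseteq\cK .
\end{equation}
For the sum rate,
\begin{equation}\label{eq:gap}
J_\cK(\bQ^\circ)-J_\cK(\bQ)\ \ge\ \frac{\log\det\bZ-\log\det\bZ^\circ}{(1+\omega)^2},
\qquad
\omega=\sum_k\tr\big\{(\bZ^\circ)^{-1}(\bR_k-\bE^\circ_{kk})\big\}.
\end{equation}
Consequently $\mathcal C(\bQ)\subseteq\mathcal C(\bQ^\circ)$. Equality of the regions, equality of the sum rates, and condition \eqref{eq:O} are equivalent.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:rate}.
\end{IEEEproof}

\begin{remark}
As $\rho\to0$, we have $J_\cK(\bQ)=\rho\,(\tr\bR-\ep(\bQ))+O(\rho^2)$. Hence \cite[Theorem 1]{You} is the first-order term of Theorem \ref{th:rate}. Both sides of \eqref{eq:gap} equal $\rho\,(\ep(\bQ)-\ep(\bQ^\circ))+O(\rho^2)$, so \eqref{eq:gap} is tight in this limit.
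\end{remark}

Theorem \ref{th:rate} identifies the shortest training that loses no rate per data symbol. Join UTs $i\neq j$ by an edge when $\bR_i\bR_j\ne\bzero$.

\begin{corol}
The least $\tau$ for which a PR pattern attains $\mathcal C(\bQ^\circ)$ is the chromatic number of this graph. For arbitrary pilots it is the least dimension in which the vertices can be given nonzero vectors with adjacent vectors orthogonal. Neither number depends on the SNRs.
\end{corol}

\section{Linear Receivers}\label{sec:lin}

We now turn to the exact objective $\et$ of the pilot scheduling problem in \cite[Section V-B]{You}. The answer here depends on the pilot energy.

\subsection{Optimality at High Pilot Energy}

\begin{theorem}\label{th:mse}
Let $r=\max_k\operatorname{rank}\bR_k$, and suppose that
\begin{equation}\label{eq:thr}
\min_k q_k\ \ge\ 125\,\rho\,\big(K+\sqrt r\big).
\end{equation}
Then $\et(\bQ)\ge\et(\bQ^\circ)$ for all pilots with these energies, with equality if and only if \eqref{eq:O} holds.
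\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:mse}.
\end{IEEEproof}

The threshold does not involve the channel gains or the eigenvectors of the covariance matrices. We have not optimized its constant.

\subsection{Beneficial Contamination}

In the large-array model of \cite{You}, all $\bR_k$ are diagonal in one orthonormal basis, whose vectors we call beams. The next theorem stays within that model.

\begin{theorem}\label{th:counter}
For every $L>0$ there is a constant $C$ with the following property. Let $q,\rho>0$, $\tau\ge3$, $K\ge C(1+q/\rho)$ and $M\ge3K$. Then there are diagonal covariance matrices, each supported on at most $2K$ consecutive beams, and two PR patterns $\bQ_0,\bQ_1$ of pilot energy $q$, such that $\bQ_0$ satisfies \eqref{eq:O} and
\begin{equation}
\et(\bQ_1)\le\et(\bQ_0)-\tfrac14,\qquad \Jl(\bQ_1)\ge \Jl(\bQ_0)+L .
\end{equation}
The pattern $\bQ_0$ uses three pilots, and $\bQ_1$ uses only two.
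\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:counter}.
\end{IEEEproof}

The example has many narrow UTs on separate beams and two weak, wide UTs that cover all those beams. When the wide UTs share a pilot, their estimates on the common beams coincide. The estimated interference that they cause to the narrow UTs then has rank one, and a linear receiver removes it more effectively. The accompanying loss of estimation accuracy is negligible.

Theorem \ref{th:counter} does not contradict \cite[Theorem 4]{You}, which concerns the Jensen bound. It shows that the conclusion of that theorem does not carry over to the exact MSE-SD. With equal training and data SNRs we have $q/\rho=\tau$, so counterexamples exist as soon as the reuse factor $K/\tau$ exceeds an absolute constant. Theorems \ref{th:mse} and \ref{th:counter} together give the following.

\begin{corol}
There are absolute constants $c>0$ and $K_0$ such that the following holds for $K\ge K_0$, $3K\le M\le K^2$ and $\tau\ge3$. If $q/\rho\ge250K$, then for all covariance matrices every PR pattern satisfying \eqref{eq:O} minimizes the exact MSE-SD. If $q/\rho\le cK$, this fails for some covariance matrices.
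\end{corol}

\section{Conclusion}\label{sec:conc}

We showed that orthogonality of the covariance matrices of UTs with correlated pilots characterizes when the interference-free rate region is attained, and that no pilots exceed this region. For linear receivers, the condition minimizes the exact MSE-SD at high pilot energy and can fail to do so at lower energy. Two questions remain open. We do not know whether the term $\sqrt r$ in \eqref{eq:thr} can be removed, which matters only when $r\gg K^2$. Also, Theorem \ref{th:rate} concerns the standard training-based region, and we make no claim about the noncoherent capacity region.

\appendices

\section{Two Auxiliary Lemmas}\label{app:aux}

Here $\bG$ denotes a matrix variable and $\bg=\vc\bG$. Let
\[
\partial_\bU=\sum_a[\vc\bU]_a\frac{\partial}{\partial[\bg]_a},\qquad
\bar\partial_\bV=\sum_b[\vc\bV]_b^*\frac{\partial}{\partial[\bg]_b^*}.
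\]
For a Hermitian block matrix written as $\Del=\sum_\alpha\vc\bU_\alpha(\vc\bV_\alpha)^H$, define
\begin{equation}
\cL_{\Del}=\sum_\alpha\partial_{\bU_\alpha}\bar\partial_{\bV_\alpha},\qquad
\zeta(\bC)=\sum_\alpha\bU_\alpha\bC\bV_\alpha^H,\qquad
\eta(\bC)=\sum_\alpha\bV_\alpha^H\bC\bU_\alpha .
\end{equation}
These depend only on $\Del$. Indeed, $\zeta(\bC)=\sum_{i,j}[\bC]_{ij}\Del_{ij}$ and $[\eta(\bC)]_{ji}=\tr(\bC\Del_{ij})$. Both maps preserve Hermitian matrices.

We use the Gaussian differentiation formula of Price \cite{Price} in its complex form. If $\vc\hG\sim\mathcal{CN}(\bzero,\Sig(t))$ with $\Sig(t)$ smooth, and $h$ is smooth with polynomially bounded derivatives, then
\begin{equation}\label{eq:price}
\frac{d}{dt}\Ex h(\hG)=\Ex\,\cL_{\dot\Sig}h(\hG).
\end{equation}
Singular $\Sig(t)$ are allowed, as one sees by adding $\delta\bI$ and letting $\delta\to0$ in the integrated formula.

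Below, $f(\bG,\bZ)$ is either $\log\det(\bI+\bG_\cS^H\bZ^{-1}\bG_\cS)$, where $\bG_\cS$ consists of the columns in $\cS$, or $-\tr(\bI+\bG^H\bZ^{-1}\bG)^{-1}$. For a Hermitian $\bE\preceq\bR$ with $\bE_\dd\succeq\bzero$, let $\bar f(\bE)=\Ex f(\hG,\bZ)$, with $\vc\hG\sim\mathcal{CN}(\bzero,\bR-\bE)$ and $\bZ$ given by \eqref{eq:Z}. Put
\begin{equation}
\cG_{\Lam}f=\cL_{\Lam}f-\partial_\bZ f\Big[\sum_k\Lam_{kk}\Big],
\end{equation}
where the last term is a directional derivative in $\bZ$.

\begin{lemma}\label{lm:flow}
Let $\bE(t)$ be a smooth path of such matrices. If $\dot\bE=-\Lam$, then $\frac d{dt}\bar f=\Ex\,\cG_{\Lam}f$. If $\dot\bE=-\bE_\oo-\Lam$, then
\begin{equation}\label{eq:flow}
\frac d{dt}\bar f=\Ex\Big\{\cG_{\Lam}f-\frac12\sum_k\cL_{\Del_k}^2f\Big\},\qquad \Del_k=\jmath[\bPi_k,\bE].
\end{equation}
\end{lemma}
\begin{IEEEproof}
The first claim follows from \eqref{eq:price} and the chain rule. In the second case there is the additional term $-\Ex\,\cL_{\Sig_\oo}f$, where $\Sig=\bR-\bE$.

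Multiplying column $k$ by $e^{\jmath\theta}$ does not change $f$. So, for fixed $\bZ$, the mean of $f$ under the covariance $e^{\jmath\theta\bPi_k}\Sig e^{-\jmath\theta\bPi_k}$ is constant in $\theta$. Differentiating twice at $\theta=0$ by \eqref{eq:price} gives
\[
\Ex\,\cL_{\Del_k}^2f=\Ex\,\cL_{[\bPi_k,[\bPi_k,\Sig]]}f .
\]
Sum over $k$ and use the identity $\sum_k[\bPi_k,[\bPi_k,\bX]]=2\bX_\oo$.
\end{IEEEproof}

To evaluate \eqref{eq:flow} at a fixed $t$, we \emph{whiten}. That is, we replace $\bG$ by $\bZ^{-1/2}\bG$ and multiply the block matrices on both sides by $\bI\otimes\bZ^{-1/2}$. This commutes with $\bPi_k$ and reduces the computation to $\bZ=\bI$.

For $s>0$ and a matrix $\bG$ with any number of columns, set
\begin{equation}
\ell=\log\det(s\bI+\bG^H\bG),\quad \bB=(s\bI+\bG^H\bG)^{-1},\quad \bY=\bG\bB,\quad \bA=\bI-\bG\bB\bG^H .
\end{equation}

\begin{lemma}\label{lm:deriv}
Write $\eta=\eta(\bA)$ and $\zeta=\zeta(\bB)$. Then
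\begin{align}
\cL_{\Del}\ell&=\sum_\alpha\tr(\bV_\alpha^H\bA\bU_\alpha\bB)=\tr\{(\bB^T\otimes\bA)\Del\},\label{eq:L1}\\
\cL_{\Del}^2\ell&=-\tr(\bB\eta\bB\eta)-\tr(\bA\zeta\bA\zeta)+2\tr(\eta\bY^H\zeta\bY)+2\cN,\label{eq:L2}
\end{align}
where
\begin{equation}\label{eq:N}
\cN=\sum_{\alpha,\beta}\tr\big(\bA\bU_\alpha\bY^H\bU_\beta\bB\bV_\alpha^H\bY\bV_\beta^H\big).
\end{equation}
Different decompositions of $\Del$ may be used in the two sums of \eqref{eq:N}.
\end{lemma}
\begin{IEEEproof}
Direct differentiation gives $\partial_\bU\ell=\tr(\bY^H\bU)$ and
\[
\partial_\bU\bB=-\bY^H\bU\bB,\quad \partial_\bU\bA=-\bA\bU\bY^H,\quad
\partial_\bU\bY=\bA\bU\bB,\quad \partial_\bU\bY^H=-\bY^H\bU\bY^H .
\]
The rules for $\bar\partial_\bV$ are the conjugate transposes of these. This yields \eqref{eq:L1} and
\[
\cL_{\Del}\bB=-\bB\eta\bB+\bY^H\zeta\bY,\qquad \cL_{\Del}\bA=-\bA\zeta\bA+\bY\eta\bY^H .
\]
Apply $\cL_{\Del}$ to \eqref{eq:L1}. The terms in which both derivatives act on $\bB$, or both on $\bA$, give the first three terms of \eqref{eq:L2}. Each of the two mixed terms equals $\cN$, after exchanging $\alpha$ and $\beta$ in one of them. Each sum in \eqref{eq:N} depends only on $\Del$, which gives the last claim.
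\end{IEEEproof}

At $s=1$ we write $\bar\bA=\bI-\bA$, $\bar\bB=\bI-\bB$ and $\bW=\bY\bY^H$. Then $\bzero\prec\bA\preceq\bI$, $\bzero\prec\bB\preceq\bI$, and
\begin{equation}\label{eq:facts}
\bY\bB^{-1}\bY^H=\bar\bA,\qquad \bY^H\bY=\bB-\bB^2,\qquad \bW=\bA-\bA^2 .
\end{equation}

\section{Proof of Theorem \ref{th:rate}}\label{app:rate}

Let $f$ be the log-determinant associated with $\cS$.

\emph{Step 1) The path.} Replace $\bF$ in \eqref{eq:E} by $\bF_\dd+e^{-t}\bF_\oo\succeq\bzero$. The resulting path $\bE(t)$ starts at the given error covariance and tends to $\bE^\circ$. In this step $\bF$ denotes the matrix at time $t$. Differentiating \eqref{eq:E} gives $\dot\bE=\bE\bF_\oo\bE$.

Since $\bPi_k$ commutes with $\bR$, conjugating $\bF$ by $e^{\jmath\theta\bPi_k}$ conjugates $\bE$ in the same way. Put $\bF_k'=\jmath[\bPi_k,\bF]$. The first two derivatives at $\theta=0$ give
\[
\Del_k=-\bE\bF_k'\bE,\qquad
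-[\bPi_k,[\bPi_k,\bE]]=2\bE\bF_k'\bE\bF_k'\bE+\bE[\bPi_k,[\bPi_k,\bF]]\bE .
\]
Summing the second identity over $k$, we obtain
\[
\dot\bE=-\bE_\oo-\Lam,\qquad \Lam=\sum_k\bE\bF_k'\bE\bF_k'\bE .
\]
So \eqref{eq:flow} applies. Let $\vc\bU_\alpha$ and $\vc\bV_{k\alpha}$ be the $\alpha$th columns of $\bE^{1/2}$ and $-\bE\bF_k'\bE^{1/2}$. Then
\begin{equation}\label{eq:UV}
\Del_k=\sum_\alpha\vc\bV_{k\alpha}(\vc\bU_\alpha)^H,\quad
\Lam=\sum_{k,\alpha}\vc\bV_{k\alpha}(\vc\bV_{k\alpha})^H,\quad
\sum_\alpha\bU_\alpha\bU_\alpha^H=\sum_k\bE_{kk}\preceq\bZ .
\end{equation}

\emph{Step 2) A bound for each realization.} Whiten, and delete the columns outside $\cS$ from $\bG$, $\bU_\alpha$ and $\bV_{k\alpha}$. Then $f=\ell$ with $s=1$. The restricted $\Del_k$ is still Hermitian with zero diagonal blocks, and $\sum_\alpha\bU_\alpha\bU_\alpha^H\preceq\bI$.

We have $\partial_\bZ f[\bX]=-\tr(\bar\bA\bX)$, and deleting columns can only decrease $\tr(\bV^H\bar\bA\bV)$. Together with \eqref{eq:L1}, this gives
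\begin{equation}\label{eq:gain}
\cG_{\Lam}f\ge\sum_{k,\alpha}\big\{\tr(\bV_{k\alpha}^H\bar\bA\bV_{k\alpha})+\tr(\bV_{k\alpha}^H\bA\bV_{k\alpha}\bB)\big\}.
\end{equation}

Fix $k$, drop it from the notation, and consider \eqref{eq:L2}. Its second term is nonpositive. Completing the square in $\bB^{1/2}\eta\bB^{1/2}$ and using \eqref{eq:facts},
\[
-\tr(\bB\eta\bB\eta)+2\tr(\eta\bY^H\zeta\bY)\le\tr(\bar\bA\zeta\bar\bA\zeta)\le\tr(\bar\bA\zeta^2).
\]
The diagonal blocks of $\Del$ vanish, so $\zeta(\bI)=\bzero$ and $\zeta=-\sum_\alpha\bV_\alpha\bar\bB\bU_\alpha^H$. The block row $[\bU_1,\bU_2,\ldots]$ is a contraction. Hence
\[
\zeta^2=\zeta\zeta^H\preceq\sum_\alpha\bV_\alpha\bar\bB^2\bV_\alpha^H .
\]

In \eqref{eq:N}, use the pairs $(\bV_\alpha,\bU_\alpha)$ in the first sum and $(\bU_\beta,\bV_\beta)$ in the second. Both represent $\Del$, because $\Del$ is Hermitian. With $\bN_{\alpha\beta}=\bA^{1/2}\bV_\alpha\bY^H\bU_\beta\bB^{1/2}$ we get $\cN=\sum_{\alpha,\beta}\tr(\bN_{\alpha\beta}\bN_{\beta\alpha}^H)$. The Cauchy--Schwarz inequality and $\sum_\beta\bU_\beta\bB\bU_\beta^H\preceq\bI$ now give
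\[
|\cN|\le\sum_{\alpha,\beta}\nf{\bN_{\alpha\beta}}^2
\le\sum_\alpha\tr(\bA\bV_\alpha\bY^H\bY\bV_\alpha^H)
=\sum_\alpha\tr\{\bV_\alpha^H\bA\bV_\alpha(\bB-\bB^2)\}.
\]
Therefore
\begin{equation}\label{eq:hess}
\frac12\cL_{\Del}^2f\le\sum_\alpha\Big\{\frac12\tr(\bV_\alpha^H\bar\bA\bV_\alpha\bar\bB^2)+\tr\{\bV_\alpha^H\bA\bV_\alpha(\bB-\bB^2)\}\Big\}.
\end{equation}
Sum \eqref{eq:hess} over $k$ and subtract it from \eqref{eq:gain}. Since $\bI-\bar\bB^2/2\succeq\bB^2$ and $\bA+\bar\bA=\bI$,
\begin{equation}\label{eq:key}
\cG_{\Lam}f-\frac12\sum_k\cL_{\Del_k}^2f\ \ge\ \sum_{k,\alpha}\tr(\bV_{k\alpha}^H\bV_{k\alpha}\bB^2)\ \ge0 .
\end{equation}

\emph{Step 3) Integration.} By \eqref{eq:flow} and \eqref{eq:key}, $J_\cS$ is nondecreasing along the path. Letting $t\to\infty$ proves \eqref{eq:region}.

For $\cS=\cK$, we have $\bB\succeq(1+\tr\bH)^{-1}\bI$. The whitened matrices satisfy
\[
\sum_{k,\alpha}\nf{\bV_{k\alpha}}^2=-\tr(\bZ^{-1}\dot\bZ)=-\frac d{dt}\log\det\bZ .
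\]
Lemma \ref{lm:est}, applied at time $t$, gives $\Ex\tr\bH\le\omega$. By Jensen's inequality,
\[
\frac d{dt}J_\cK\ge-(1+\omega)^{-2}\frac d{dt}\log\det\bZ ,
\]
and integration proves \eqref{eq:gap}. If \eqref{eq:O} fails, Lemma \ref{lm:est} gives $\bZ\succeq\bZ^\circ$ and $\bZ\ne\bZ^\circ$, so the sum rate is strictly smaller. If \eqref{eq:O} holds, then $\bE=\bE^\circ$ and the regions coincide. \hfill$\blacksquare$

\section{Proof of Theorem \ref{th:mse}}\label{app:mse}

Let $f=-\tr(\bI+\bG^H\bZ^{-1}\bG)^{-1}$, so that $\bar f=-\et$. After whitening, $f=-\partial_s\ell$ at $s=1$. We have
\begin{equation}\label{eq:ds}
\partial_s\bB=-\bB^2,\qquad\partial_s\bA=\bW,\qquad\partial_s\bY=-\bY\bB ,
\end{equation}
and $\partial_\bZ f[\bX]=-\tr(\bW\bX)$. Hence \eqref{eq:L1} gives
\[
\cG_{\Lam}f=\tr(\Gam\Lam),\qquad \Gam=(\bB^2)^T\otimes\bA+\bar\bB^T\otimes\bW\succ\bzero .
\]
Let $\Gam'=(\bB^2)^T\otimes\bA+\bI\otimes\bW$. Since $\bA\succeq\bW$,
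\begin{equation}\label{eq:Gam}
\Gam-\tfrac12\Gam'\succeq\tfrac12(\bar\bB^2)^T\otimes\bW\succeq\bzero .
\end{equation}

\emph{Step 1) The path.} Take $\bD$ and $\bP$ from Lemma \ref{lm:est}. Let $\bXi=\xi(\bP)$, where $\xi(x)=\min(1/x,3)-1\in(-1,2]$. For all $x>0$,
\[
\xi(x)-\xi(x)^2/4\ge1-x .
\]
Indeed, $\xi(x)-(1-x)=x\,\xi(x)^2$ for $x\ge1/3$, and the left side equals $1$ for $x<1/3$. As $\bP_\dd=\bI$, it follows that $(\bXi-\bXi^2/4)_\dd\succeq\bzero$. Put
\[
\bT=\bXi^2/4+(\bXi-\bXi^2/4)_\dd ,
\]
so that $\bT\succeq\bXi^2/4$ and $\bT_\dd=\bXi_\dd$. With $u=e^{-t}$, define
\[
\bE(t)=\bD\big\{\bI+u(\bXi-\bT)+u^2\bT\big\}\bD .
\]

Then $\bE(0)=\bD(\bI+\bXi)\bD$ is at most the true error covariance $\bD\bP^{-1}\bD$. The first part of Lemma \ref{lm:flow}, applied on the segment between them, gives $-\et(\bQ)\le\bar f(\bE(0))$. The path is admissible, because
\[
\bE(t)\preceq(1-u)\bE^\circ+u\bE(0)\preceq\bR,\qquad \bE(t)_\dd=\bE^\circ+u^2\bD\bT_\dd\bD\succeq\bzero .
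\]
It tends to $\bE^\circ$, and it satisfies
\begin{equation}\label{eq:Lam}
\dot\bE=-\bE_\oo-\Lam,\qquad \Lam=u^2\bD(\bT+\bT_\dd)\bD\succeq\frac{u^2}4\bD\big(\bXi^2+(\bXi^2)_\dd\big)\bD .
\end{equation}

Let $\boldsymbol\Theta=\bXi-(1-u)\bXi^2/4$. Then $\boldsymbol\Theta^2\preceq\frac{25}{16}\bXi^2$ and $\bE_\oo=u(\bD\boldsymbol\Theta\bD)_\oo$. Let $\bPsi$ be the whitened version of $u\bD\boldsymbol\Theta\bD$, and put $\kappa=\rho/\min_kq_k$. Since $\bD(\bI\otimes\bZ^{-1})\bD\preceq\rho\bE^\circ\preceq\kappa\bI$, the whitened matrices satisfy
\begin{equation}\label{eq:Psi}
\Del_k=\jmath[\bPi_k,\bPsi],\qquad \bPsi^2+(\bPsi^2)_\dd\preceq\frac{25\kappa}4\Lam .
\end{equation}
Each block of $\bPsi$ has rank at most $r$.

\emph{Step 2) A bound for each realization.} Fix $k$ and write $\Del=\Del_k=\bX+\bX^H$, where $\bX=\jmath\bPi_k\bPsi$. Set $\eta_1=\eta(\bW)$ and $\zeta_1=\zeta(\bB^2)$. Differentiating \eqref{eq:L2} by means of \eqref{eq:ds} gives
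\begin{align}
\frac12\cL_{\Del}^2f={}&-\tr(\bB^2\eta\bB\eta)+\tr(\bB\eta_1\bB\eta)+2\operatorname{Re}\tr(\eta\bB\bY^H\zeta\bY)\notag\\
&+\tr(\bW\zeta\bA\zeta)-\tr(\bA\zeta_1\bA\zeta)-\tr(\eta_1\bY^H\zeta\bY)\notag\\
&-\partial_s\cN+\tr(\eta\bY^H\zeta_1\bY).\label{eq:terms}
\end{align}
Define
\[
\nu_1=\nf{(\bB^T\otimes\bA^{1/2})\Del},\qquad \nu_2=\nf{(\bI\otimes\bW^{1/2})\Del},
\]
so that $\nu_1^2+\nu_2^2=\tr(\Gam'\Del^2)$. By \eqref{eq:facts}, $\|\bY\|\le1/2$, $\|\bY\bB^{-1/2}\|\le1$ and $\tr\bW\le K/4$. The Cauchy--Schwarz inequality, applied to the entrywise formulas for $\eta$ and $\zeta$, gives
\[
\nf{\eta_1}\le\tfrac12\sqrt K\,\nu_2,\qquad
\nf{\bY^H\zeta}=\nf{\bW^{1/2}\zeta}\le\sqrt K\,\nu_2 .
\]
In the same way $\nf{\bA^{1/2}\zeta(\bB\bC)}\le\nf{\bC}\nu_1$ for any $\bC$. Thus $\nf{\bA\zeta}$ and $\nf{\bA\zeta_1}$ are at most $\sqrt K\,\nu_1$.

With $\Phi=\nf{\bB\eta\bB^{1/2}}$, the first line of \eqref{eq:terms} is at most
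\[
-\Phi^2+\Phi\big(\nf{\eta_1}+2\nf{\bY^H\zeta}\big)\le\tfrac{25}{16}K\nu_2^2 .
\]
The second line is at most $K\nu_2^2+K\nu_1^2+\frac14K\nu_2^2$.

Up to signs, $\partial_s\cN$ is a sum of four expressions
\[
\sum_{\alpha,\beta}\tr\big\{(\bA_1\bU_\alpha)(\bY_1^H\bU_\beta\bB_1)(\bV_\alpha^H\bY_2)\bV_\beta^H\big\},
\]
with $\bA_1\in\{\bA,\bW\}$, $\bB_1\in\{\bB,\bB^2\}$ and $\bY_1,\bY_2\in\{\bY,\bY\bB\}$. Each expression pairs the entries of $(\bI\otimes\bA_1)\Del(\bI\otimes\bY_2)$ one to one with those of $(\bB_1^T\otimes\bY_1^H)\Del$. Its modulus is therefore at most $\|\bA_1\|\nu_2^2$. One expression has $\bA_1=\bW$, so $|\partial_s\cN|\le\frac{13}4\nu_2^2$. As $K\ge2$, the terms bounded so far total at most $\frac92K\tr(\Gam'\Del^2)$.

For the last term of \eqref{eq:terms}, we use that $\bX$ has only one nonzero block row. Let
\[
\mu_1=\nf{(\bI\otimes\bA^{1/2})\bX},\qquad \mu_2=\nf{(\bI\otimes\bW^{1/2})\bX}.
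\]
The rank bound gives $|\tr(\bA\bX_{kj})|\le\sqrt r\nf{\bA^{1/2}\bX_{kj}}$, so $\nf{\eta}\le2\sqrt r\,\mu_1$. Also, $\zeta_1$ is the sum of $\sum_j[\bB^2]_{kj}\bX_{kj}$ and its conjugate transpose. Hence
\[
\nf{\bY^H\zeta_1\bY}\le[\bB^4]_{kk}^{1/2}\mu_2\le[\bB^2]_{kk}^{1/2}\mu_2 .
\]
It follows that
\[
|\tr(\eta\bY^H\zeta_1\bY)|\le\sqrt r\,\big([\bB^2]_{kk}\mu_1^2+\mu_2^2\big)=\sqrt r\,\tr(\Gam'\bX\bX^H).
\]

\emph{Step 3) Integration.} We have $\Del^2\preceq2\bX\bX^H+2\bX^H\bX$. Summed over $k$, the matrices $\bX\bX^H$ and $\bX^H\bX$ give $(\bPsi^2)_\dd$ and $\bPsi^2$, respectively. By \eqref{eq:Gam}, \eqref{eq:Psi} and \eqref{eq:thr},
\[
\frac12\sum_k\cL_{\Del_k}^2f\le(9K+\sqrt r)\tr\big\{\Gam'\big(\bPsi^2+(\bPsi^2)_\dd\big)\big\}
\le\frac{25\kappa}2(9K+\sqrt r)\tr(\Gam\Lam)\le\frac9{10}\tr(\Gam\Lam).
\]
Lemma \ref{lm:flow} gives $\frac d{dt}\bar f\ge\frac1{10}\Ex\tr(\Gam\Lam)\ge0$. Thus $-\et(\bQ)\le\bar f(\bE(0))\le-\et(\bQ^\circ)$.

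If \eqref{eq:O} fails, then $(\bP-\bI)\bD\ne\bzero$ by Lemma \ref{lm:est}. The matrices $\bXi$ and $\bP-\bI$ have the same kernel, so $\bXi\bD\ne\bzero$. By \eqref{eq:Lam}, $\Lam\ne\bzero$, and the inequality is strict. If \eqref{eq:O} holds, equality follows from Lemma \ref{lm:est}. \hfill$\blacksquare$

\section{Proof of Theorem \ref{th:counter}}\label{app:counter}

Put $n=K-2$ and $\sigma=1/q$. It suffices to prove the two inequalities for all sufficiently late terms of every parameter sequence with $n\to\infty$ and $n\rho\sigma\to\infty$. Indeed, if no constant $C$ worked, some such sequence would consist of failures.

Fix $\gamma>0$ and $d>1$, to be chosen at the end. For $w\sim\mathcal{CN}(0,1)$, let $m_i=\Ex(1+\gamma|w|^2)^{-i}$, $i=1,2$.

\emph{Step 1) Construction.} Use $3n$ consecutive beams, and call the middle $n$ of them shared. There are $n$ narrow UTs. Each has variance $p$ on its own shared beam and zero elsewhere, and all use pilot 1. There are two wide UTs. Each has variance $\lambda$ on every shared beam and variance $\lambda'$ on its own outer group of $n$ beams.

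In $\bQ_0$ the wide UTs use pilots 2 and 3, so \eqref{eq:O} holds. In $\bQ_1$ both use pilot 2. We index the two patterns by $\chi\in\{0,1\}$.

Let $z=\rho^{-1}+p\sigma/(p+\sigma)$. Choose $p$, $\lambda$ and $\lambda'$ so that
\begin{equation}\label{eq:choice}
\frac{p^2}{p+\sigma}=\gamma z,\qquad
\frac{n\lambda^2}{\sigma z}=\frac d{m_1},\qquad
\frac{n\lambda'^2/(\lambda'+\sigma)}{\rho^{-1}+\lambda'\sigma/(\lambda'+\sigma)}=d-1 .
\end{equation}
The intermediate value theorem provides $p$ and $\lambda'$. The first equation forces $p\ge\gamma\sigma$, so
\[
\frac{\gamma\sigma}{1+\gamma}\le z\le\rho^{-1}+\sigma .
\]
Therefore $\delta=\lambda/\sigma=\sqrt{dz/(m_1n\sigma)}\to0$ and $\lambda/z\to0$.

The matrix $\bZ$ is diagonal. On a shared beam, the estimate of a wide UT has variance $\phi_\chi$ and the entry of $\bZ$ is $z_\chi$, where
\[
\phi_\chi=\frac{\lambda^2}{\sigma+(1+\chi)\lambda},\qquad z_\chi=z+2(\lambda-\phi_\chi).
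\]
Put $\gamma_\chi=\gamma z/z_\chi$. Since $0\le\phi_0-\phi_1\le\delta\lambda^2/\sigma$, we obtain
\begin{equation}\label{eq:lims}
\gamma_\chi\to\gamma,\qquad \frac{n\phi_\chi}{z_\chi}\to\frac d{m_1},\qquad
n|\gamma_1-\gamma_0|\le\frac{2\gamma\delta d}{m_1}\to0 .
\end{equation}

\emph{Step 2) Exact expressions.} Number the shared beams $m=1,\ldots,n$. After whitening, narrow UT $m$ has the single nonzero estimate $\sqrt{\gamma_\chi}\,w_m$, where the $w_m$ are independent standard complex Gaussians. Let $a_m=(1+\gamma_\chi|w_m|^2)^{-1}$ on shared beams and $a_m=1$ on the others.

Let the row vector $\bu_m\in\mathbb C^{1\times2}$ contain the whitened estimates of the wide UTs on beam $m$. These rows are independent of each other and of the $w_m$. On shared beams,
\[
\Ex\,\bu_m^H\bu_m=\frac{\phi_\chi}{z_\chi}\bO_\chi,\qquad
\bO_\chi=\begin{pmatrix}1&\chi\\ \chi&1\end{pmatrix}.
\]
On an outer beam, one entry has variance $(d-1)/n$ and the other is zero.

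Put $\Om=\bI+\sum_ma_m\bu_m^H\bu_m$. By block inversion, the block of $(\bI+\bH)^{-1}$ belonging to the wide UTs is $\Om^{-1}$. The diagonal entry belonging to narrow UT $m$ is
\[
a_m\big\{1+(1-a_m)\bu_m\Om^{-1}\bu_m^H\big\}.
\]
Hence
\begin{align}
\et(\bQ_\chi)&=n\Ex a_1+\Ex\Big\{\tr\Om^{-1}+\sum_{m\le n}a_m(1-a_m)\bu_m\Om^{-1}\bu_m^H\Big\},\label{eq:ex1}\\
\Jl(\bQ_\chi)&=-n\Ex\log a_1-\Ex\Big\{\sum_{i=1}^2\log[\Om^{-1}]_{ii}+\sum_{m\le n}\log\big(1+(1-a_m)\bu_m\Om^{-1}\bu_m^H\big)\Big\}.\label{eq:ex2}
\end{align}
In each formula, the first term differs between the two patterns by at most $n|\gamma_1-\gamma_0|$, which tends to zero.

\emph{Step 3) Limits.} Let $\nu=m_2/m_1$ and $\mu=1/m_1-1$. The following sums of independent terms have variances $O(1/n)$. By \eqref{eq:lims}, they converge in probability:
\[
\Om\to d(\bI+\bO_\chi),\qquad
\sum_{m\le n}a_m(1-a_m)\bu_m^H\bu_m\to d(1-\nu)\bO_\chi,\qquad
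\sum_{m\le n}(1-a_m)\bu_m^H\bu_m\to d\mu\,\bO_\chi .
\]
In the last sum of \eqref{eq:ex2}, replacing $\log(1+x)$ by $x$ changes the mean by at most $\sum_m\Ex\|\bu_m\|^4=O(1/n)$. Both expressions in braces are bounded in modulus by $2+3\sum_m\|\bu_m\|^2$, which is bounded in mean square. Their expectations therefore converge as well.

The limit of $\Om^{-1}$ is $\frac1{2d}\bI$ for $\chi=0$ and $\frac1{3d}\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$ for $\chi=1$. Substitution gives
\begin{align*}
\et(\bQ_0)-\et(\bQ_1)&\to\Big(\frac1d+1-\nu\Big)-\Big(\frac4{3d}+\frac23(1-\nu)\Big)=\frac13\Big(1-\nu-\frac1d\Big),\\
\Jl(\bQ_1)-\Jl(\bQ_0)&\to\Big(2\log\frac{3d}2-\frac23\mu\Big)-\big(2\log2d-\mu\big)=\frac\mu3-2\log\frac43 .
\end{align*}

Finally, let $\gamma\to\infty$. Then $m_1\to0$ and $\gamma m_1\to\Ex|w|^{-2}=\infty$, while $\gamma m_2\le\int_0^\infty\gamma(1+\gamma x)^{-2}dx=1$. So $\nu\to0$ and $\mu\to\infty$. Take $d=8$ and $\gamma$ so large that $\nu<1/8$ and $\mu/3-2\log(4/3)>L$. The two limits then exceed $1/4$ and $L$, respectively. \hfill$\blacksquare$

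\end{document}
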